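\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\E}{{\mathbb E}}

\title[Flag representations without general position]{Flag representations of mixed volumes\\ without general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hug, Rataj and Weil expressed the mixed volume $V(K_1[k_1],\dots,K_m[k_m])$ of convex bodies in $\rd$ as the integral of a fixed kernel against the product of their flag measures, assuming general position or $C^{1,1}$ support functions. We determine when these assumptions can be removed. With $q=d-\max_i k_i$, a kernel valid for all convex bodies exists if and only if $q\le 2$. For all degrees, we construct a kernel which is valid for arbitrary polytopes, for almost all rotations of arbitrary bodies, and whenever all but one of the support functions are of class $C^{1,\alpha}$ with $\alpha>1-2/q$. For $q\ge3$, no kernel reaches the exponent $1-2/q$.
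\end{abstract}

\maketitle

\section{Introduction}

The volume of a Minkowski combination of convex bodies (non-empty compact convex sets) in $\rd$ is a polynomial, and its coefficients, the mixed volumes, describe how the bodies interact. In the classical formula
$$
V(K[d-1],L[1])=\frac1d\int_{\Sd}h_L(u)\,S_{d-1}(K,du),
$$
the contributions of the two bodies are separated, and no assumption on $K$ or $L$ is needed. For the other degrees, Hug, Rataj and Weil \cite{HRW} achieved such a separation by means of the flag measures $\Omega_k(K;\cdot)$. They found a function $f$, independent of the bodies, with
\begin{equation}\label{two}
V(K[k],L[d-k])=\iint f(u,U,v,V)\,\Omega_k(K;d(u,U))\,\Omega_{d-k}(L;d(v,V))
\end{equation}
in three situations: for almost all rotations of $L$, if one of the support functions is of class $C^{1,1}$, and for polytopes in general relative position. Their kernel is unbounded and changes sign, and for a square $K=L$ in $\R^4$ it is not integrable. In \cite[Section 5]{HRW2} they extended \eqref{two} to $V(K_1[k_1],\dots,K_m[k_m])$, under conditions of the same three types, and this was applied to Boolean models in \cite{HW}. A related formula for the $k$th projection function, with a kernel depending on the subspace, was obtained in \cite{GHHRW}. It holds for all bodies and subspaces if $k\ge d-2$, and under similar restrictions otherwise.

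The kernel in \eqref{two} is far from unique. Hence the square does not decide whether \emph{some} kernel works for all convex bodies. In the following, we answer this question for any number of bodies. The answer depends only on
$$
q=d-\max\{k_1,\dots,k_m\}.
$$
If $q\le2$, there is a kernel for which no assumption on the bodies is needed. This includes all cases of \eqref{two} with $d\le5$. If $q\ge3$, there is no such kernel. Even then, general position can be dropped completely for polytopes, and $C^{1,1}$ can be weakened to $C^{1,\alpha}$ precisely when $\alpha>1-2/q$. The exact statements are Theorems \ref{T1}--\ref{T3}.

We use several ideas from earlier work. The passage from curvature integrals to flag integrals by inverting an operator on a Grassmannian is taken from \cite{HRW,GHHRW}. For two bodies and $q\le2$, we combine a refinement of this inversion with the curvature formula of Rataj and Z\"ahle \cite{RZ} and with the monotonicity argument for stationary varifolds \cite{Allard}. For polytopes, we follow Schneider \cite{S94} and \cite{HRW2} in projecting $K_1\times\dots\times K_m$ onto the diagonal. These papers use a generic direction or an average over all directions (compare also the displacement rule in \cite{FS}). Here the direction depends on the distance from the diagonal, in a way which resembles the symbolic perturbations of \cite{EM}.

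Sections 2 and 3 fix the notation and recall flag measures, and the results are stated in Section 4. Section 5 deals with integrals over Grassmannians, and Section 6 with estimates near the diagonal. The kernels are constructed in Sections 7 and 8. The last section gives the example which defeats every kernel if $q\ge3$.

\section{Preliminaries}

Throughout, $d\ge3$ (in the plane, the kernel of \cite{HRW} is bounded and there is no difficulty). We write $B^d$ for the unit ball, $\kappa_d$ for its volume, $\omega_d=d\kappa_d$, and $\Ha^j$ for the Hausdorff measure. Integration with respect to spherical Lebesgue measure is indicated by $du$. The letters $c,C$ denote positive constants which may change from line to line.

For a Euclidean space $X$, let $G(X,k)$ be the Grassmannian of its $k$-dimensional subspaces, with invariant probability measure $dU$. A subspace is identified with either of the two associated simple unit $k$-vectors. A function on $G(X,k)$ is called \emph{quadratic} if it is the restriction of a quadratic form on $\bigwedge_kX$. Orthogonal projection onto $U$ is denoted by $x|U$. The contraction $\iota_w$ is defined by $\langle\iota_wB,E\rangle=\langle B,w\wedge E\rangle$. For $B\in G(X,k)$, the multivector $\iota_wB$ is simple and has norm $\|w|B\|$. If $Y$ is a symmetric bilinear form, then $Y|U$ is its restriction to $U$, and $\sigma_k(Y)$ is the $k$th elementary symmetric function of its eigenvalues. This is the sum of $\det(Y|E)$ over the $k$-dimensional coordinate subspaces $E$.

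For convex bodies we refer to \cite{S}. We denote by $h_K$ the support function, by $S_k(K,\cdot)$ the $k$th area measure, by $V_k(K)$ the $k$th intrinsic volume, by $F(K,u)$ the support set, and by
$$
s(K)=\frac1{\kappa_d}\int_{\Sd}h_K(v)v\,dv=\frac1{\kappa_d}\int_{B^d}\nabla h_K(z)\,dz
$$
the Steiner point. A body is called \emph{smooth} if $h_K$ is of class $C^\infty$ on $\rd\setminus\{0\}$. For $0<\alpha\le1$, we say that $h_K$ is of class $C^{1,\alpha}$ if it is differentiable on $\rd\setminus\{0\}$ and $\nabla h_K$ is $\alpha$-H\"older continuous on $\Sd$. For a positively $1$-homogeneous function $h$ and $u\in\Sd$, the Euclidean Hessian and the spherical Hessian $\nabla_S^2$ are related by $D^2h(u)|u^\perp=\nabla_S^2h(u)+h(u)I$.

With a suitable smooth radial probability density $\varphi$ on $B^d$, the functions
$$
h_{K^\ep}(x)=\int h_K(x+\ep\|x\|z)\varphi(z)\,dz
$$
define smooth bodies $K^\ep$ converging to $K$ as $\ep\to0$ \cite[Theorem 3.4.1]{S}. For $u\in\Sd$,
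$$
\nabla h_{K^\ep}(u)=\int\big(\nabla h_K(u+\ep z)+\ep\langle z,\nabla h_K(u+\ep z)\rangle u\big)\varphi(z)\,dz .
$$
Thus, for small $\ep$, bounds for the size and the H\"older constant of $\nabla h_K$ are preserved up to a constant factor. Moreover, the convex functions $z\mapsto(h_K(u+\ep z)-h_K(u))/\ep$ converge to $h_{F(K,u)}$, so their gradients converge almost everywhere. Hence
\begin{equation}\label{steinerlimit}
\nabla h_{K^\ep}(u)\to s(F(K,u))\qquad\text{for every }u\in\Sd .
\end{equation}

\section{Flag measures}

Let $1\le k\le d-1$ and $F^\perp(d,k)=\{(u,U):u\in\Sd,\ U\in G(u^\perp,k)\}$. In \cite{HRW}, the $k$th flag measure lives on $F^\perp(d,d-1-k)$. We transfer it to $F^\perp(d,k)$ by the bijection $(u,V)\mapsto(u,V^\perp\cap u^\perp)$. Then
\begin{equation}\label{defOmega}
\int g\,d\Omega_k(K)=\tilde\gamma\int_{G(\rd,k+1)}\int_{\Sd\cap W}g(u,W\cap u^\perp)\,S_k^W(K|W,du)\,dW,
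\end{equation}
where $S_k^W$ is the area measure in $W$, and $\tilde\gamma=\tilde\gamma(d,k)$ is chosen so that the total mass is $V_k(K)$. It follows from \eqref{defOmega} that $\Omega_k(K)$ is weakly continuous, translation invariant and homogeneous of degree $k$ in $K$. Since mixed area measures are nonnegative, we also have
\begin{equation}\label{mono}
\Omega_k(K+K')\ge\Omega_k(K).
\end{equation}

We need the curvature description from \cite[Section 3]{HRW}. Let $\nor(K)$ be the unit normal bundle of $K$. At almost every $(x,u)\in\nor(K)$ there are generalized principal curvatures $\varkappa_1,\dots,\varkappa_{d-1}\in[0,\infty]$ with orthonormal principal directions $a_1,\dots,a_{d-1}$, which we choose measurably. Put $A_I=\bigwedge_{i\in I}a_i$, and define a measure $\tau_k(K)$ on $F^\perp(d,k)$ by
$$
\int g\,d\tau_k(K)=\int_{\nor(K)}\sum_{|I|=k}\frac{\prod_{i\notin I}\varkappa_i}{\prod_{i}\sqrt{1+\varkappa_i^2}}\,g(u,A_I)\,\Ha^{d-1}(d(x,u)),
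$$
where infinite curvatures are treated by taking limits. With $\gamma_k=\binom{d-1}{k}/\omega_{d-k}$, we have
\begin{equation}\label{Omegatau}
\int g\,d\Omega_k(K)=\gamma_k\int\int_{G(u^\perp,k)}g(u,U)\langle U,A\rangle^2\,dU\,\tau_k(K;d(u,A)).
\end{equation}
The images of $\Omega_k(K)$ and $\tau_k(K)$ on $\Sd$ are constant multiples of $S_k(K,\cdot)$.

Two special cases will be used (see \cite[Sections 3 and 4]{HRW2}). If $P$ is a polytope, $\bar F$ is the linear subspace parallel to a face $F$, and $N(P,F)$ is the normal cone, then
\begin{equation}\label{taupol}
\int g\,d\tau_k(P)=\sum_{\dim F=k}\Ha^k(F)\int_{N(P,F)\cap\Sd}g(u,\bar F)\,\Ha^{d-1-k}(du).
\end{equation}
If $h_K$ is of class $C^{1,1}$ and $r_i$ are the eigenvalues of $D^2h_K(u)|u^\perp$, then $\int g\,d\tau_k(K)=\int\sum_{|I|=k}g(u,A_I)\prod_{i\in I}r_i\,du$. By the Cauchy--Binet formula, in this case
\begin{equation}\label{density}
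\Omega_k(K;d(u,U))=\gamma_k\det\big(D^2h_K(u)|U\big)\,dU\,du .
\end{equation}

\section{Integral representation of mixed volumes}

Fix $m\ge2$ and integers $k_1\ge\dots\ge k_m\ge1$ with $k_1+\dots+k_m=d$, and put
$$
q=d-k_1,\qquad N=(m-1)(d-1).
$$
For a tuple $\ul K=(K_1,\dots,K_m)$ of convex bodies we abbreviate
$$
V(\ul K)=V(K_1[k_1],\dots,K_m[k_m]),\qquad \Omega(\ul K)=\Omega_{k_1}(K_1)\otimes\dots\otimes\Omega_{k_m}(K_m).
$$
A \emph{kernel} is a real Borel function $f$ on $F^\perp(d,k_1)\times\dots\times F^\perp(d,k_m)$. We write its argument as $(\ul u,\ul U)$, and we put $\rho=\rho(\ul u)=\max_{i,j}\|u_i-u_j\|$. We say that $f$ \emph{represents} $\ul K$ if $f$ is integrable with respect to $\Omega(\ul K)$ and
\begin{equation}\label{rep}
V(\ul K)=\int f\,d\Omega(\ul K).
\end{equation}

\begin{Theorem}\label{T1}
A kernel which represents all tuples of convex bodies exists if and only if $q\le2$. In this case it can be chosen such that
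\begin{equation}\label{absbound}
\int|f|\,d\Omega(\ul K)\le C\,V_{k_1}(K_1)\cdots V_{k_m}(K_m),
\end{equation}
where $C$ depends only on $d$.
\end{Theorem}

The degrees with $q\le2$ are $(d-1,1)$, $(d-2,2)$ and $(d-2,1,1)$. For two bodies, the first case without a universal kernel is $V(K[3],L[3])$ in $\R^6$. For all degrees we have the following result.

\begin{Theorem}\label{T2}
There is a kernel $f$, continuous on $\{\rho>0\}$, which represents
\begin{enumerate}
\item[{\rm (a)}] $(K_1,\vartheta_2K_2,\dots,\vartheta_mK_m)$ for arbitrary convex bodies $K_i$ and almost all $(\vartheta_2,\dots,\vartheta_m)\in O(d)^{m-1}$;
\item[{\rm (b)}] every tuple in which all support functions, with at most one exception, are of class $C^{1,\alpha}$ for some $\alpha\in(0,1]$ with $\alpha>1-2/q$;
\item[{\rm (c)}] every tuple of polytopes.
\end{enumerate}
\end{Theorem}

In comparison with \cite[Theorem 2]{HRW} and \cite{HRW2}, the exponent in (b) is lowered from $1$, and no condition on the position of the polytopes remains in (c). The exponent cannot be lowered further. This is so even if all the bodies coincide, so that \eqref{rep} is just a formula for the volume.

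\begin{Theorem}\label{T3}
Let $q\ge3$, and let $f$ be a kernel which represents $(K,\dots,K)$ for every smooth convex body $K$. Then there is a convex body $K$, with support function of class $C^{1,1-2/q}$, such that
$$
\int|f|\,d\Omega(K,\dots,K)=\infty .
$$
\end{Theorem}

No continuity or invariance of $f$ is assumed here. Theorem \ref{T3} contains the necessity part of Theorem \ref{T1}. It concerns Lebesgue integrals, and so it does not conflict with the limit formula given by \cite[Theorem 1]{HRW}.

\section{Integrals over Grassmannians}

Let $X$ be a Euclidean space, and let $\mathcal Q$ be the finite-dimensional space of quadratic functions on $G(X,k)$. For a bounded measurable function $g$ on $G(X,k)$, define $Rg\in\mathcal Q$ by
$$
(Rg)(A)=\int_{G(X,k)}g(U)\langle U,A\rangle^2\,dU .
$$
The first lemma is essentially contained in \cite[Section 5]{HRW} and \cite[Section 4]{GHHRW}. We include a short proof.

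\begin{Lemma}\label{inv}
The map $R:\mathcal Q\to\mathcal Q$ is bijective.
\end{Lemma}

\begin{proof}
An element of $\mathcal Q$ has the form $A\mapsto\langle S,A\otimes A\rangle$. Here $S$ may be replaced by its orthogonal projection onto the span of the tensors $W\otimes W$, $W\in G(X,k)$. Hence the functions $\langle W,\cdot\rangle^2$ span $\mathcal Q$. If $g\in\mathcal Q$ and $Rg=0$, then $g$ is orthogonal in $L^2$ to all of them, and so $g=0$.
\end{proof}

The inverse $R^{-1}$ commutes with isometries. Applied in each space $u^\perp$, it therefore preserves continuity and measurability in $u$, and its norm is independent of $u$. If $\Phi(u,A)$ is continuous, and quadratic in $A$, then \eqref{Omegatau} gives
\begin{equation}\label{cont}
\int\Phi\,d\tau_k(K)=\gamma_k^{-1}\int R^{-1}\Phi\,d\Omega_k(K).
\end{equation}
In particular, the left side is continuous in $K$.

The equation $Rg=\langle W,\cdot\rangle^2$ also has solutions outside $\mathcal Q$. We use this freedom to make the cancellation in $Rg$ arbitrarily small.

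\begin{Lemma}\label{sharp}
For each $\eta>0$ there is a continuous function $g_\eta$ on $G(X,k)^2$, invariant under $O(X)$, such that for all $W,A\in G(X,k)$,
\begin{align*}
\int g_\eta(W,U)\langle U,A\rangle^2\,dU&=\langle W,A\rangle^2,\\
\int|g_\eta(W,U)|\langle U,A\rangle^2\,dU&\le\langle W,A\rangle^2+\eta .
\end{align*}
\end{Lemma}

\begin{proof}
Let $p_j(W,\cdot)$ be the probability density proportional to $\langle W,\cdot\rangle^{2j}$. It concentrates at $W$ as $j\to\infty$. Hence $e_j=\langle W,\cdot\rangle^2-Rp_j(W,\cdot)\in\mathcal Q$ tends to zero uniformly, and by invariance this is uniform in $W$. The function $g=p_j(W,\cdot)+R^{-1}e_j$ satisfies $Rg=\langle W,\cdot\rangle^2$ and
$$
R|g|\le\langle W,\cdot\rangle^2+\|e_j\|_\infty+\|R^{-1}e_j\|_\infty .
$$
It remains to choose $j$ large.
\end{proof}

We always take the smallest admissible $j$, so that $g_\eta$ is also Borel measurable in $\eta$.

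\section{Estimates near the diagonal}

The next lemma says that $\tau_k(K)$ behaves like a stationary varifold of dimension $d-1-k$ in the sphere, and it gives the corresponding monotonicity estimate.

\begin{Lemma}\label{stat}
Let $K$ be a convex body and $1\le k\le d-2$. For $\phi\in C^2(\Sd)$,
\begin{equation}\label{stationary}
\int\tr\big(\nabla_S^2\phi(v)\,|\,B^\perp\cap v^\perp\big)\,\tau_k(K;d(v,B))=0 .
\end{equation}
Moreover, for every $u\in\Sd$,
\begin{equation}\label{monotonicity}
\int_{\{v\ne u\}}\frac{\|u|B\|^2}{\|u-v\|^{d+1-k}}\,\tau_k(K;d(v,B))\le C\,V_k(K).
\end{equation}
\end{Lemma}

\begin{proof}
The integrand in \eqref{stationary} is quadratic in $B$, so by \eqref{cont} we may assume that $K$ is smooth. The mixed discriminant of $D^2h_K[k]$, $Y$, $I[d-2-k]$ on $v^\perp$ is a constant multiple of $\sum_{|J|=k}\tr(Y|A_J^\perp\cap v^\perp)\prod_{i\in J}r_i$. Write $\phi$ as a difference of $C^2$ support functions. The symmetry of mixed volumes in the two arguments $\phi$ and $h_{B^d}=1$ then gives
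$$
\int\tr\big(\nabla_S^2\phi+\phi I\,|\,B^\perp\cap v^\perp\big)\,d\tau_k(K)=\int\phi\,\tr\big(I\,|\,B^\perp\cap v^\perp\big)\,d\tau_k(K),
$$
which is \eqref{stationary}.

Put $n=d-1-k\ge1$ and $t=\langle u,v\rangle$. Let $\phi$ be a function of $t$ with derivative $\chi(t)=\zeta(t)(1+\ep-t^2)^{-n/2}$, where $0<\ep<1$ and $\zeta$ is a fixed smooth function, equal to $0$ for $t\le0$ and to $1$ for $t\ge1/2$. The integrand in \eqref{stationary} is
$$
\chi'(t)\big(1-t^2-\|u|B\|^2\big)-nt\chi(t).
$$
For $t<1/2$, this is bounded uniformly in $\ep$. For $t\ge1/2$, it equals
$$
-nt\big(\|u|B\|^2+\ep\big)(1+\ep-t^2)^{-(n+2)/2}.
$$
Hence the integral of $\|u|B\|^2(1+\ep-t^2)^{-(n+2)/2}$ over $\{t\ge1/2\}$ is at most $CV_k(K)$. Let $\ep\to0$ and use $1-t^2\le\|u-v\|^2$. On $\{t<1/2\}$, the integrand in \eqref{monotonicity} is at most $1$.
\end{proof}

For Theorem \ref{T2}(b) we have to estimate the mass which the product of the area measures puts near the diagonal.

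\begin{Proposition}\label{energy}
Let $0<\alpha\le1$ and $K_1,\dots,K_m\subset\Lambda B^d$. Suppose that, for all $i$ with at most one exception, $\nabla h_{K_i}$ is $\alpha$-H\"older on $\Sd$ with constant $\Lambda$. Then, for $0<r\le3$,
$$
\big(S_{k_1}(K_1,\cdot)\otimes\dots\otimes S_{k_m}(K_m,\cdot)\big)(\{\rho<r\})\le C\,r^{N-q(1-\alpha)},
$$
where $C$ depends only on $d,\alpha,\Lambda$.
\end{Proposition}

\begin{proof}
Let $K,L\subset\Lambda B^d$, where $K$ satisfies the H\"older condition, and let $1\le k,l\le d-1$. We show that
\begin{align}
S_k(K,\{v:\|u-v\|<r\})&\le Cr^{d-1-k(1-\alpha)}\qquad(u\in\Sd),\label{cap}\\
(S_k(K,\cdot)\otimes S_l(L,\cdot))(\{\|u-v\|<r\})&\le Cr^{d-1-l(1-\alpha)}.\label{pair}
\end{align}
These estimates imply the assertion. If there is no exceptional body, or if it is $K_1$, apply \eqref{cap} to $K_2,\dots,K_m$ with $u=u_1$. If it is $K_j$ with $j\ne1$, apply \eqref{pair} to $(K_1,K_j)$ and \eqref{cap} to the remaining bodies. In both cases the exponent is $\sum_{i\ge2}(d-1-k_i(1-\alpha))=N-q(1-\alpha)$.

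The sets in \eqref{cap} and \eqref{pair} are open. By regularization and weak continuity, we may thus assume that $K$ and $L$ are smooth. We may also assume $r\le1/10$. Recall that $S_k(K,\cdot)$ has a density proportional to $\sigma_k(D^2h_K)$, and that the integral of the Hessian determinant of a smooth convex function over a set is the volume of the gradient image of the set.

Let $E$ be a $k$-dimensional coordinate subspace. On each slice of the ball $u+2rB^d$ parallel to $E$, the integral of $\det(D^2h_K|E)$ is at most $Cr^{\alpha k}$. Hence the integral of $\sigma_k(D^2h_K)$ over the ball is at most $Cr^{d-k+\alpha k}$, and polar coordinates give \eqref{cap}.

For \eqref{pair}, let $E$ be an $l$-dimensional coordinate subspace, and fix $z_0\in E^\perp\cap rB^d$. Put $\phi(x)=h_K(x)+\|x\|^2/2$ and $\Sigma=\{1\le\|x\|\le2\}$, and consider the convex function
$$
\Psi(x,z)=\phi(x)+h_L(y),\qquad y=x+z+z_0,\quad (x,z)\in\rd\times E,
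$$
on the set $\Sigma\times(E\cap rB^d)$. Taking a Schur complement, we find
$$
\det D^2\Psi\ge\det D^2\phi(x)\,\det(D^2h_L(y)|E)\ge\sigma_k(D^2h_K(x))\det(D^2h_L(y)|E).
$$
The gradient of $\Psi$ is $(\nabla\phi(x)+\nabla h_L(y),\,\nabla h_L(y)|E)$, and its first component is bounded. Suppose that this component is the same at $(x,z)$ and $(x',z')$. Then
$$
\xi:=\nabla\phi(x)-\nabla\phi(x')=\nabla h_L(y')-\nabla h_L(y).
$$
Since $h_L$ is convex, $\langle\xi,y-y'\rangle\le0$, and so $\langle\xi,x-x'\rangle\le2r\|\xi\|$. On the other hand, for $\|e\|\le1/2$, the convexity of $\phi$ and the H\"older condition give
\begin{align*}
\phi(x)+\langle\nabla\phi(x),x'+e-x\rangle&\le\phi(x'+e)\le\phi(x')+\langle\nabla\phi(x'),e\rangle+C\|e\|^{1+\alpha}\\
&\le\phi(x)+\langle\nabla\phi(x'),x'+e-x\rangle+C\|e\|^{1+\alpha}.
\end{align*}
Thus $\langle\xi,e\rangle\le2r\|\xi\|+C\|e\|^{1+\alpha}$. If $\xi\neq0$, the choice $e=3r\xi/\|\xi\|$ yields $\|\xi\|\le Cr^\alpha$. So the first component of $\nabla\Psi$ determines the second up to an error $Cr^\alpha$, and the gradient image has volume at most $Cr^{\alpha l}$. Integrating over $z_0$ and summing over $E$, we obtain
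$$
\int_\Sigma\int_{x+rB^d}\sigma_k(D^2h_K(x))\,\sigma_l(D^2h_L(y))\,dy\,dx\le Cr^{d-l+\alpha l}.
$$
The domain contains all pairs $(su,tv)$ with $u,v\in\Sd$, $\|u-v\|<r/4$, $1\le s\le2$ and $|t-s|\le r/2$. This proves \eqref{pair}, with $r/4$ in place of $r$.
\end{proof}

\noindent{\bf Remark.} By \cite[Section 7, Remark 1]{HRW}, the original kernel for two bodies is valid whenever $\sin^{3-d}\angle(u,v)$ is integrable with respect to the two area measures. Applying Proposition \ref{energy} to $(K_1,K_2)$ and $(K_1,-K_2)$, we see that this kernel also has property (b) of Theorem \ref{T2}. For the degrees $(d-1,1)$, the same remark and Firey's bound $Cr^{d-2}$ for the first area measure of a cap of radius $r$ \cite{Firey} already give Theorem \ref{T1}. The new positive cases of that theorem are those with $q=2$.

\section{Proof of Theorem \ref{T1}}

Here we construct the kernels for $q\le2$. The converse follows from Theorem \ref{T3}. For $u,v\in\Sd$ with $u\ne\pm v$, we put
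$$
\theta=\angle(u,v),\qquad w=\frac{u|v^\perp}{\sin\theta},\qquad\eta=\sin^d\theta .
$$
Then $\|u|B\|=\sin\theta\,\|w|B\|$ for every subspace $B\subset v^\perp$. The functions $g_\eta$ from Lemma \ref{sharp} are taken in $v^\perp$.

\subsection*{Two bodies}
Let $k+l=d$, $l\le k$ and $l\le2$, so that $l\le d-2$. We start from the curvature formula of \cite[Theorem 2]{RZ}, in the form given in \cite[Theorem 1]{HRW2}. For arbitrary convex bodies $K,L$,
\begin{equation}\label{RZ}
\binom dkV(K[k],L[l])=\iint F_{k,l}(u,v)\|A\wedge B\|^2\,\tau_k(K;d(u,A))\,\tau_l(L;d(v,B)),
\end{equation}
where $F_{k,l}(u,u)=0$ and, for $u\ne v$,
$$
F_{k,l}(u,v)=\frac1{\omega_d}\int_0^{\pi/2}\frac{\cos^{d-1-k}s\,\sin^{d-1-l}s}{\|u\cos s-v\sin s\|^{d}}\,ds .
$$
Since $\|u\cos s-v\sin s\|\ge c(|s-\pi/4|+\|u-v\|)$, we have $F_{k,l}(u,v)\le C\|u-v\|^{1-d}$.

If $u=\pm v$, then $A\wedge B=0$, and we put $f=0$. Otherwise, let $X=u^\perp\cap v^\perp$. We have $B=w\wedge\iota_wB+B'$ with $\iota_wB\in\bigwedge_{l-1}X$ and $B'\in\bigwedge_lX$. Since $\bigwedge_du^\perp=\{0\}$ and $w-\sin\theta\,u\in u^\perp$, it follows that
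$$
\|A\wedge B\|=\sin\theta\,\|A\wedge\iota_wB\| .
$$
Let $\psi(U,E)$ be obtained by applying $R^{-1}$ in both variables to the function $\|A\wedge E\|^2$ on $G(u^\perp,k)\times G(X,l-1)$. Then $|\psi|\le C$. We define
$$
f(u,U,v,V)=\frac{F_{k,l}(u,v)\sin^2\theta}{\binom dk\gamma_k\gamma_l}\int_{G(X,l-1)}\psi(U,E)\,g_\eta(w\wedge E,V)\,dE .
$$
As $\langle w\wedge E,B\rangle=\langle E,\iota_wB\rangle$ and $\iota_wB$ is simple, Lemma \ref{sharp} yields
\begin{equation}\label{signed}
\gamma_k\gamma_l\iint f\,\langle U,A\rangle^2\langle V,B\rangle^2\,dU\,dV=\binom dk^{-1}F_{k,l}(u,v)\|A\wedge B\|^2
\end{equation}
and
\begin{align*}
\iint|f|\,\langle U,A\rangle^2\langle V,B\rangle^2\,dU\,dV&\le CF_{k,l}(u,v)\sin^2\theta\,\big(\|w|B\|^2+\eta\big)\\
&\le C\,\frac{\|u|B\|^2}{\|u-v\|^{d-1}}+C .
\end{align*}
Because $l\le2$, we have $d-1\le d+1-l$. By \eqref{monotonicity}, the integral of the last expression with respect to $\tau_l(L)$ is at most $CV_l(L)$, uniformly in $u$. With \eqref{Omegatau}, this proves \eqref{absbound}. Fubini's theorem now applies, and \eqref{rep} follows from \eqref{signed} and \eqref{RZ}.

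\subsection*{Three bodies}
Let the degrees be $(d-2,1,1)$. We first recover the Steiner points of all support sets of a body from its first flag measure. This is a vector-valued relative of the Green function solution of Christoffel's problem \cite{Berg}.

\begin{Lemma}\label{steiner}
There is a Borel map $Z:\Sd\times F^\perp(d,1)\to\rd$ such that, for every convex body $K$ and every $u\in\Sd$,
$$
\int\|Z(u;\cdot)\|\,d\Omega_1(K)\le CV_1(K),\qquad\int Z(u;\cdot)\,d\Omega_1(K)=s(F(K,u))-s(K).
$$
\end{Lemma}

\begin{proof}
For $e\in\Sd\cap u^\perp$, put $v_e(\theta)=u\cos\theta+e\sin\theta$ and $H_e=h_K\circ v_e$. The distribution $\mu_e=H_e''+H_e$ on $(0,\pi)$ is part of the length measure of the projection of $K$ onto the plane spanned by $u$ and $e$. So it is a nonnegative measure of mass at most $2V_1(K)$. We claim that
\begin{equation}\label{polar}
\iint\chi(v_e(\theta))\,\mu_e(d\theta)\,de=\int\chi(v)\,\frac{\langle w,B\rangle^2}{\sin^{d-2}\theta}\,\tau_1(K;d(v,B))
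\end{equation}
for bounded Borel functions $\chi$ on $\Sd\setminus\{\pm u\}$. If $K$ is smooth, this follows from $\mu_e(d\theta)=D^2h_K(v)(w,w)\,d\theta$ and $dv=\sin^{d-2}\theta\,d\theta\,de$. If $\chi$ is smooth and compactly supported, both sides are continuous in $K$, the left by integration by parts and the right by \eqref{cont}. Hence the two measures in \eqref{polar} agree for all $K$.

Since $h_{F(K,u)}$ is the directional derivative of $h_K$ at $u$, we have for $0<t<\pi$,
\begin{align*}
(h_K-h_{F(K,u)})(v_e(t))&=H_e(t)-H_e(0)\cos t-H_e'(0+)\sin t\\
&=\int_{(0,t)}\sin(t-\theta)\,\mu_e(d\theta).
\end{align*}
Multiplying by $v_e(t)\sin^{d-2}t$ and integrating over $t$ and $e$, we get
$$
\kappa_d\big(s(K)-s(F(K,u))\big)=\iint\Gamma(u,v_e(\theta))\,\mu_e(d\theta)\,de,
$$
with the bounded function $\Gamma(u,v_e(\theta))=\int_\theta^\pi\sin(t-\theta)\,v_e(t)\sin^{d-2}t\,dt$. Put
$$
Z(u;v,V)=-\frac{\Gamma(u,v)}{\kappa_d\gamma_1\sin^{d-2}\theta}\,g_\eta(w,V)
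$$
for $v\ne\pm u$, and $Z=0$ otherwise. Both assertions follow from \eqref{Omegatau}, Lemma \ref{sharp} and \eqref{polar}, since $\eta\le\sin^{d-2}\theta$.
\end{proof}

For $(u,A)\in F^\perp(d,d-2)$, let $a$ be a unit vector orthogonal to $u$ and $A$, and put
$$
Q(u,A;x,y)=\frac{\langle x,u\rangle\langle y,u\rangle-\langle x,a\rangle\langle y,a\rangle}{d(d-1)},\qquad x,y\in\rd .
$$
This is quadratic in $A$ and bilinear in $x,y$. We claim that, for arbitrary convex bodies,
\begin{equation}\label{dirichlet}
V(K_1[d-2],K_2,K_3)=\int Q\big(u,A;s(F(K_2,u)),s(F(K_3,u))\big)\,\tau_{d-2}(K_1;d(u,A)).
\end{equation}
For smooth bodies with support functions $h_i$, this is the classical integration by parts. Indeed, the mixed discriminant formula gives
$$
d(d-1)V(K_1[d-2],K_2,K_3)=\int h_2\big(\nabla_S^2h_3(a,a)+h_3\big)\,d\tau_{d-2}(K_1).
$$
Average this with the same formula with the indices $2,3$ interchanged, and apply \eqref{stationary} to $\phi=h_2h_3$. The integrand becomes $h_2h_3-\langle\nabla h_2,a\rangle\langle\nabla h_3,a\rangle$, as required. By \eqref{cont}, formula \eqref{dirichlet} extends to arbitrary $K_1$. It then extends to arbitrary $K_2,K_3$ by \eqref{steinerlimit} and dominated convergence.

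Now define
$$
f(\ul u,\ul U)=\gamma_{d-2}^{-1}\,\Big(R^{-1}Q\big(u_1,\,\cdot\,;Z(u_1;u_2,U_2),Z(u_1;u_3,U_3)\big)\Big)(U_1).
$$
Then $|f|\le C\|Z(u_1;u_2,U_2)\|\,\|Z(u_1;u_3,U_3)\|$, and Lemma \ref{steiner} gives \eqref{absbound}. For \eqref{rep}, we may assume $s(K_2)=s(K_3)=0$, by translation invariance. Integrating first with respect to $\Omega_1(K_2)$ and $\Omega_1(K_3)$, and then using \eqref{Omegatau}, we arrive at the right side of \eqref{dirichlet}. This completes the construction for $q\le2$.

\section{Proof of Theorem \ref{T2}}

\subsection*{The kernel}
Let $\Delta=\{(x,\dots,x):x\in\rd\}\subset\R^{md}$ and $M=(m-1)d$. We identify $\Delta^\perp$ with $\R^M$ by means of an orthonormal basis $b_1,\dots,b_M$, and we put $\mathbf b=b_1\wedge\dots\wedge b_M$. For $z\in\R^{md}\setminus\Delta$, let
$$
y=z|\Delta^\perp,\qquad r=\frac{\|y\|}{\|z\|}\in(0,1],\qquad\ell=1-\log r\ge1,
$$
and define $T=(T_1,\dots,T_M)$ by
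$$
T_j(z)=\ell^{\,j-1}\,y_j/r .
$$
The map $T$ is smooth and positively $1$-homogeneous. Fix a smooth probability density $\beta$ with support in $[1,2]^M$, and put
$$
\Theta(z)=\beta(T(z))\,\nabla T_1(z)\wedge\dots\wedge\nabla T_M(z),
$$
with $\Theta=0$ on $\Delta$. If $\Theta(z)\ne0$, then $\|z\|^2=\sum_j\ell^{2-2j}T_j^2$, and direct differentiation shows that
\begin{equation}\label{shell}
1\le\|z\|\le2\sqrt M,\qquad\|\nabla T_j(z)\|\le C\ell^M/r .
\end{equation}
The reason for the powers of $\ell$ is the following fact.

\begin{Lemma}\label{cusp}
The function $\Theta$ is bounded on every $M$-dimensional linear subspace $W$ of $\R^{md}$.
\end{Lemma}

\begin{proof}
By \eqref{shell}, it is enough to bound $r$ from below on $W\cap\{\Theta\ne0\}$. This is clear if $W\cap\Delta=\{0\}$. Otherwise, $W|\Delta^\perp$ lies in a hyperplane $\{\sum c_jy_j=0\}$ of $\Delta^\perp$. On $W\cap\{\Theta\ne0\}$ we then have $\sum c_j\ell^{1-j}T_j=0$ with all $T_j\in[1,2]$. For large $\ell$ this is impossible, since the first term with $c_j\ne0$ dominates the others.
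\end{proof}

For $(u_i,A_i)\in F^\perp(d,k_i)$, let $\xi$ be a unit $M$-vector associated with $(A_1\times\dots\times A_m)^\perp$. With $t\ul u=(t_1u_1,\dots,t_mu_m)$, we put
$$
\Phi(\ul u,\ul A)=\frac{m^{d/2}\,k_1!\cdots k_m!}{d!}\int_{(0,\infty)^m}\langle\xi,\mathbf b\rangle\,\langle\xi,\Theta(t\ul u)\rangle\prod_{i=1}^mt_i^{d-1-k_i}\,dt .
$$
Up to its sign, which is irrelevant here, $\xi$ is multilinear in $A_1,\dots,A_m$. Thus $\Phi$ is quadratic in each $A_i$. If $\rho=0$, then $(u_1,\dots,u_1)\in\Delta$ lies in $\xi$, so that $\langle\xi,\mathbf b\rangle=0$ and $\Phi=0$. If $\rho>0$, then $t\ul u\notin\Delta$ for all $t\in[0,\infty)^m\setminus\{0\}$. Hence, by \eqref{shell}, $\Phi$ is continuous on $\{\rho>0\}$. We define
$$
f(\ul u,\cdot)=(\gamma_{k_1}\cdots\gamma_{k_m})^{-1}\,(R^{-1}\otimes\dots\otimes R^{-1})\,\Phi(\ul u,\cdot).
$$

We claim that, for each $\ep\in(0,1]$,
\begin{equation}\label{size}
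|f|\le C_\ep\,\rho^{2-N-\ep}\qquad\text{on }\{\rho>0\}.
\end{equation}
The vector $z=t\ul u$ lies in $\xi$, so we can take $z/\|z\|$ as the first vector of an orthonormal basis of $\xi$. Hadamard's inequality gives $|\langle\xi,\mathbf b\rangle|\le r$. Together with Euler's relation $\langle z,\nabla T_j\rangle=T_j$ and \eqref{shell}, it also gives $|\langle\xi,\Theta(z)\rangle|\le C(\ell^M/r)^{M-1}$. So the integrand of $\Phi$ is bounded by $C_\ep r^{2-M-\ep}$. Furthermore,
$$
\|y\|^2=\frac1m\sum_{i<j}\big((t_i-t_j)^2+t_it_j\|u_i-u_j\|^2\big).
$$
Let $t'$ be the component of $t$ orthogonal to $(1,\dots,1)$. For $1\le\|t\|\le2\sqrt M$, we conclude that $r\ge c(\|t'\|+\rho)$; note that all $t_i$ are bounded from below if $\|t'\|$ is small. Since $M-(m-1)=N\ge2$, it follows that
$$
|\Phi|\le C_\ep\int_{\R^{m-1}}(\|t'\|+\rho)^{2-M-\ep}\,dt'\le C_\ep\,\rho^{2-N-\ep},
$$
and this implies \eqref{size}.

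\subsection*{Proof of (c)}
Let $P=P_1\times\dots\times P_m$ be a product of polytopes in $\rd$. For a $d$-dimensional face $F$ of $P$, let $\xi_F$ be a unit $M$-vector of $\bar F^\perp$ with $\langle\xi_F,\mathbf b\rangle\ge0$. We show that
\begin{equation}\label{proj}
\Ha^d(P|\Delta)=\sum_{\dim F=d}\Ha^d(F)\,\langle\xi_F,\mathbf b\rangle\int_{N(P,F)}\langle\xi_F,\Theta(z)\rangle\,\Ha^M(dz).
\end{equation}
The integrals exist by Lemma \ref{cusp} and \eqref{shell}.

Almost every $x\in P|\Delta$ lies in none of the sets $F|\Delta$, where $F$ is a face with $\dim(F|\Delta)<d$. Fix such a point, put $P_x=P\cap(x+\Delta^\perp)$, and let $\mathcal F_x$ be the set of $d$-faces $F$ with $x\in F|\Delta$. Each $F\in\mathcal F_x$ meets $P_x$ in a single point $p_F$, which is a relative interior point of $F$, and these points are exactly the vertices of $P_x$. The normal cone of $P_x$ at $p_F$, taken in $\Delta^\perp$, is $N(P,F)|\Delta^\perp$. These cones tile $\Delta^\perp$, and the projection onto $\Delta^\perp$ is injective on each $\bar F^\perp$.

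The inverses of these projections fit together. In fact, suppose that $z\in N(P,F)$ and that $z|\Delta^\perp$ is also a normal vector of $P_x$ at $p_{F'}$. Then $\langle z,p_{F'}\rangle=\langle z,p_F\rangle=h_P(z)$, and so $z\in N(P,F')$. Thus there is a continuous, piecewise linear map $z_x$ from $\Delta^\perp$ onto $\bigcup_{F\in\mathcal F_x}N(P,F)$ with $z_x(y)|\Delta^\perp=y$.

The map $T_x=T\circ z_x$, with $T_x(0)=0$, is a positively homogeneous Lipschitz map of $\R^M$ into itself, and $\langle T_x(y),y\rangle\ge\|y\|^2$. The linear homotopy from $T_x$ to the identity is therefore proper, and $T_x$ has degree one. The degree formula, followed by the substitution $z=z_x(y)$ on each cone, gives
$$
1=\int_{\R^M}\beta(T_x(y))\det DT_x(y)\,dy=\sum_{F\in\mathcal F_x}\int_{N(P,F)}\langle\xi_F,\Theta(z)\rangle\,\Ha^M(dz).
$$
Integration over $x$ proves \eqref{proj}, because $\Ha^d(F|\Delta)=\langle\xi_F,\mathbf b\rangle\Ha^d(F)$.

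Now $V_d(P_1+\dots+P_m)=m^{d/2}\Ha^d(P|\Delta)$. The faces of $P$ are the products $F_1\times\dots\times F_m$, with normal cones $\prod_iN(P_i,F_i)$. We replace $P_i$ by $\lambda_iP_i$ in \eqref{proj}, compare the coefficients of $\lambda_1^{k_1}\cdots\lambda_m^{k_m}$, and use polar coordinates in each $N(P_i,F_i)$. In view of \eqref{taupol}, the result is
\begin{equation}\label{polPhi}
V(\ul P)=\int\Phi\,d\big(\tau_{k_1}(P_1)\otimes\dots\otimes\tau_{k_m}(P_m)\big).
\end{equation}
For $k_i$-faces $F_i$ of $P_i$, Lemma \ref{cusp} and \eqref{shell} show that $\Phi(\ul u,\ul A)$ is bounded for $\ul u\in\prod_i\bar F_i^\perp$, uniformly in \emph{all} $\ul A$. Hence $f$ is bounded on the support of $\Omega(\ul P)$. So \eqref{Omegatau} and Fubini's theorem turn \eqref{polPhi} into \eqref{rep}.

\subsection*{Proof of (a)}
Let $\chi$ be a continuous function with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The kernels $f_\delta=\chi(\rho/\delta)f$ are continuous. For $0<\delta\le3$, put
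$$
\mathcal E_\delta(\ul K)=\int_{\{0<\rho<\delta\}}\rho^{2-N-\ep}\,d\Omega(\ul K).
$$
By \eqref{size}, we have $\int|f-f_\delta|\,d\Omega(\ul K)\le C_\ep\mathcal E_\delta(\ul K)$. Write $\vartheta\ul K=(K_1,\vartheta_2K_2,\dots,\vartheta_mK_m)$, and let $d\vartheta$ be the Haar probability measure on $O(d)^{m-1}$. The rotation average of $S_k(K,\cdot)$ is a multiple of $V_k(K)\,du$. For fixed $u_1$, the set $\{\rho<r\}$ has measure at most $Cr^N$ in $(\Sd)^{m-1}$. Hence
\begin{equation}\label{avg}
\int\mathcal E_\delta(\vartheta\ul K)\,d\vartheta\le C\delta^{2-\ep}\prod_iV_{k_i}(K_i).
\end{equation}
In particular, $f$ is integrable with respect to $\Omega(\vartheta\ul K)$ for almost all $\vartheta$. For polytopes, (c) and \eqref{avg} yield
$$
\int\Big|V(\vartheta\ul K)-\int f_\delta\,d\Omega(\vartheta\ul K)\Big|\,d\vartheta\le C_\ep\delta^{2-\ep}\prod_iV_{k_i}(K_i).
$$
All terms are continuous in $\ul K$, so this inequality extends to arbitrary convex bodies by approximation and Fatou's lemma. Letting $\delta\to0$ and using Fatou's lemma once more, we obtain (a).

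\subsection*{Proof of (b)}
Choose $\ep\in(0,1]$ with $2-\ep>q(1-\alpha)$. Proposition \ref{energy} and a dyadic decomposition of $\{0<\rho<\delta\}$ give
$$
\mathcal E_\delta(\vartheta\ul K)\le C\delta^{2-\ep-q(1-\alpha)},
$$
where $C$ depends on $\ul K,\alpha,\ep$, but not on $\vartheta$. Thus $f$ is integrable for every $\vartheta$, and $\vartheta\mapsto\int f\,d\Omega(\vartheta\ul K)$ is continuous, being the uniform limit of the corresponding integrals of $f_\delta$. By (a), this function agrees almost everywhere with the continuous function $V(\vartheta\ul K)$. Hence the two agree at the identity, and Theorem \ref{T2} is proved.

\section{Example: proof of Theorem \ref{T3}}

Let $q\ge3$ and $\alpha=1-2/q$, and let $f$ be as in Theorem \ref{T3}. Put
$$
\mu=|f|\,\Omega(B^d,\dots,B^d),\qquad J(K)=\int|f|\,d\Omega(K,\dots,K).
$$
The measure $\mu$ is finite and, by \eqref{density}, it vanishes on $\{\rho=0\}$. If $h_K$ is of class $C^{1,1}$, then
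\begin{equation}\label{JK}
J(K)=\int\prod_{i=1}^m\det\big(D^2h_K(u_i)|U_i\big)\,d\mu .
\end{equation}
We first show that $\mu$ has considerable mass near the diagonal. Then we construct random bodies for which the expected integrand in \eqref{JK} is large there, whatever the subspaces $U_i$ are.

\begin{Lemma}\label{mass}
We have $\int\rho^{-2}\,d\mu=\infty$.
\end{Lemma}

\begin{proof}
Let $\phi$ be smooth and positively $1$-homogeneous on $\rd\setminus\{0\}$. For small $|t|$, the function $\|x\|+t\phi(x)$ is the support function of a smooth body $K_t$. Both sides of \eqref{rep} for $(K_t,\dots,K_t)$ are polynomials in $t$, and comparison of the coefficients of $t^d$ gives
\begin{equation}\label{top}
\frac1d\int_{\Sd}\phi\,\det(D^2\phi|u^\perp)\,du=\int f\prod_{i=1}^m\det\big(D^2\phi(u_i)|U_i\big)\,d\Omega(B^d,\dots,B^d).
\end{equation}
Fix a smooth radial function $\varphi(y)=\zeta(\|y\|)\not\equiv0$ on $\R^{d-1}$, with $\zeta$ nonincreasing and $\zeta=0$ on $[1,\infty)$. Integration by parts shows that
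$$
\int\varphi\det D^2\varphi\,dy=-\frac{\omega_{d-1}}{d-1}\int_0^1(\zeta')^d\,ds\ne0 .
$$
For $e\in\Sd$ and $0<r\le1$, put $\varphi_r(y)=r^2\varphi(y/r)$ on $e^\perp$. Let $\phi$ be the homogeneous function with $\phi(e+y)=\varphi_r(y)$ for $y\in e^\perp$ and $\phi(x)=0$ for $\langle x,e\rangle\le0$. On $\Sd$, we have $\|D^2\phi\|\le C$, and $\phi$ vanishes outside the cap $\{\|u-e\|\le r\}$. For $u=(e+y)/s$ with $s=\|e+y\|$,
$$
\phi(u)=s^{-1}\varphi_r(y),\qquad\det(D^2\phi(u)|u^\perp)=s^{d+1}\det D^2\varphi_r(y),\qquad du=s^{-d}\,dy .
$$
So the left side of \eqref{top} is a nonzero constant times $r^{d+1}$, and therefore
$$
cr^{d+1}\le\mu(\{\|u_i-e\|\le r\text{ for all }i\}).
$$
Integration over $e\in\Sd$ gives $\mu(\{\rho\le2r\})\ge cr^2$. If $\rho^{-2}$ were $\mu$-integrable, we would have $\mu(\{\rho\le2r\})=o(r^2)$ as $r\to0$.
\end{proof}

We use a random Cantor construction of the standard kind. Put $b=m^q$ and $n=m^{q-2}=b^\alpha$. Since $q\ge3$, we have $n\ge m$. The intervals $[jb^{-g},(j+1)b^{-g})\subset[0,1)$ are said to be of generation $g$. Starting from $[0,1)$, we keep $n$ of the $b$ children of each interval kept so far, choosing them uniformly and independently. We stop at generation $G$. Let $\lambda$ be $(b/n)^G$ times the indicator function of the remaining set.

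\begin{Lemma}\label{cantor}
The function $\lambda$ is a probability density with $\int_I\lambda\le2b\,|I|^\alpha$ for all intervals $I$. If $1\le j\le m$ and $t_1,\dots,t_j$ lie in one interval of generation $g\le G$, then
$$
\E\,\lambda(t_1)\cdots\lambda(t_j)\ge b^{-m}(b/n)^{g(j-1)} .
$$
\end{Lemma}

\begin{proof}
A kept interval of generation $g\le G$ has mass $n^{-g}=b^{-g\alpha}$. If $b^{-g-1}<|I|\le b^{-g}$ with $g\le G$, then $I$ meets at most two intervals of generation $g$. If $|I|\le b^{-G}$, we use $\lambda\le b^{G(1-\alpha)}$. This gives the first assertion.

Call an interval visited if it contains one of the points $t_i$. In the generations $0,\dots,G-1$, at most $g+j(G-g)$ intervals are visited. Suppose that such an interval $I$ is kept and has $j_I$ visited children. As $j_I\le m\le n$, all of them are kept with probability
$$
\prod_{i=0}^{j_I-1}\frac{n-i}{b-i}\ge\frac nb\,b^{-(j_I-1)} .
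$$
Since $\sum_I(j_I-1)\le j-1$, all the points remain with probability at least $b^{-m}(n/b)^{g+j(G-g)}$. Multiplication by $(b/n)^{jG}$ completes the proof.
\end{proof}

For $e\in\Sd$, let $K(e,\lambda)$ be the convex body with support function
$$
h(x)=\int_0^1\max\{\langle x,e\rangle,s\|x\|\}\,\lambda(s)\,ds .
$$
For $u\in\Sd$ and $t=\langle u,e\rangle$, we have
$$
\nabla h(u)=e\int_{-\infty}^t\lambda(s)\,ds+u\int_t^\infty s\lambda(s)\,ds .
$$
Thus $h$ is of class $C^{1,1}$. By Lemma \ref{cantor}, the size and the $\alpha$-H\"older constant of $\nabla h$ on $\Sd$ are bounded independently of $G$ and of the random choices. Wherever $\lambda$ is continuous at $t$,
$$
D^2h(u)|u^\perp\ge\lambda(t)\,(e|u^\perp)\otimes(e|u^\perp).
$$

Take independent copies $\lambda_1,\dots,\lambda_{k_1}$ of $\lambda$ and, independently of them, independent uniform random vectors $e_1,\dots,e_{k_1}\in\Sd$. Put
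$$
K_G=K(e_1,\lambda_1)+\dots+K(e_{k_1},\lambda_{k_1}).
$$
For fixed $(\ul u,\ul U)$, we estimate the $i$th determinant in \eqref{JK} by retaining only the first $k_i$ summands. This gives, almost surely,
\begin{equation}\label{lower}
\prod_{i=1}^m\det\big(D^2h_{K_G}(u_i)|U_i\big)\ge Y\prod_{j=1}^{k_1}\ \prod_{i:\,k_i\ge j}\lambda_j(\langle u_i,e_j\rangle),
\end{equation}
where $Y=\prod_{i=1}^m\langle e_1\wedge\dots\wedge e_{k_i},U_i\rangle^2$.

Let $1\le g\le G$ and $\rho(\ul u)\le b^{-g}/3$. Consider the event that, for each $j$, the number $\langle u_1,e_j\rangle$ lies in the open middle third of an interval of generation $g$. Its probability is at least some $c_0>0$ independent of $g$, since the density of $\langle u_1,e_j\rangle$ is bounded from below on $[0,1/2]$. On this event, for each $j$, the numbers $\langle u_1,e_j\rangle,\dots,\langle u_m,e_j\rangle$ lie in one interval of generation $g$. Each factor of $Y$ is almost surely positive, and its distribution does not depend on $U_i$. Hence there is a constant $c_1>0$, independent of $\ul U$, such that $Y<c_1$ has probability at most $c_0/2$.

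We now take expectations in \eqref{lower}, first with respect to the $\lambda_j$. With $m_j=|\{i:k_i\ge j\}|$, we have $\sum_{j=1}^{k_1}(m_j-1)=d-k_1=q$. So Lemma \ref{cantor} yields
$$
\E\prod_{i=1}^m\det\big(D^2h_{K_G}(u_i)|U_i\big)\ge c\,(b/n)^{gq}=c\,b^{2g},
$$
where $c$ is independent of $\ul u,\ul U,g$ and $G$. We apply this on the sets $\{b^{-g-1}<3\rho\le b^{-g}\}$, $g=1,\dots,G$. By \eqref{JK}, Fubini's theorem and Lemma \ref{mass},
$$
\E\,J(K_G)\ge c\int_{\{b^{-G-1}<3\rho\le b^{-1}\}}\rho^{-2}\,d\mu\to\infty\qquad(G\to\infty).
$$

Consequently, there are convex bodies $K^{(1)},K^{(2)},\dots$ with $J(K^{(j)})\ge j\,2^{jd}$ whose support functions have uniformly bounded and uniformly $\alpha$-H\"older gradients on $\Sd$. The body $K=\sum_{j\ge1}2^{-j}K^{(j)}$ has a support function of class $C^{1,\alpha}$. By \eqref{mono} and homogeneity,
$$
J(K)\ge2^{-jd}J(K^{(j)})\ge j\qquad\text{for all }j .
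$$
Thus $J(K)=\infty$. This proves Theorem \ref{T3} and completes the proof of Theorem \ref{T1}.

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, On the first variation of a varifold. \emph{Ann. of Math.} {\bf 95} (1972), 417--491.

\bibitem{Berg} C. Berg, Corps convexes et potentiels sph\'eriques. \emph{Mat.-Fys. Medd. Danske Vid. Selsk.} {\bf 37} (1969), no.~6.

\bibitem{EM} H. Edelsbrunner, E. P. M\"ucke, Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans. Graphics} {\bf 9} (1990), 66--104.

\bibitem{Firey} W. J. Firey, Local behaviour of area functions of convex bodies. \emph{Pacific J. Math.} {\bf 35} (1970), 345--357.

\bibitem{FS} W. Fulton, B. Sturmfels, Intersection theory on toric varieties. \emph{Topology} {\bf 36} (1997), 335--353.

\bibitem{GHHRW} P. Goodey, W. Hinderer, D. Hug, J. Rataj, W. Weil, A flag representation of projection functions. \emph{Adv. Geom.} {\bf 17} (2017), 303--322; arXiv:1502.06747.

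\bibitem{HRW} D. Hug, J. Rataj, W. Weil, A product integral representation of mixed volumes of two convex bodies. \emph{Adv. Geom.} {\bf 13} (2013), 633--662; arXiv:1112.0955.

\bibitem{HRW2} D. Hug, J. Rataj, W. Weil, Flag representations of mixed volumes and mixed functionals of convex bodies. \emph{J. Math. Anal. Appl.} {\bf 460} (2018), 745--776; arXiv:1705.04816.

\bibitem{HW} D. Hug, W. Weil, Determination of Boolean models by mean values of mixed volumes. arXiv:1712.08241.

\bibitem{RZ} J. Rataj, M. Z\"ahle, Mixed curvature measures for sets of positive reach and a translative integral formula. \emph{Geom. Dedicata} {\bf 57} (1995), 259--283.

\bibitem{S94} R. Schneider, Polytopes and Brunn--Minkowski theory. In: \emph{Polytopes: Abstract, Convex and Computational}, Kluwer, Dordrecht, 1994, 273--299.

\bibitem{S} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

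\end{thebibliography}

\end{document}
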